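\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Finite activation of the Lov\'asz number\\
       and exact duality relations between graph parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every graph $G$ and every $\eps>0$ there is a finite graph
$H$ such that
\[
  \vartheta(G)\,\vartheta(H)-\eps<\alpha(G\boxtimes H)
  \le\Theta(G\boxtimes H)=\vartheta(G)\,\vartheta(H).
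\]
Thus every graph is a strong factor of a graph whose Shannon capacity is
exactly its Lov\'asz number, and whose independence number is the integer part
of that number. This strengthens a theorem of Ac\'in, Duan, Roberson, Sainz and
Winter, by which $\alpha(G\boxtimes H)/\vartheta(G\boxtimes H)$ tends to $1$
along a sequence of graphs $H$.

Those authors asked whether the independence number itself can always reach the
bound. It cannot, so the $\eps$ is necessary, and we characterize the graphs
$G$ for which it can. For the clique covering number of the disjunctive product
there is no such obstruction. One explicit graph $H$ gives
$\sigma(G*H)=\vartheta(G)\,\vartheta(H)=\vartheta^{\pm}(G)\,\vartheta^{\mp}(H)$,
which settles a problem they left open even in its asymptotic form.
\end{abstract}

\section{Independence number, Shannon capacity and the Lov\'asz bound}
\label{sec:intro}

Graphs $G=(V,E)$ are finite, simple and, unless we say otherwise, nonempty. We
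write $v\sim w$ if $v=w$ or $vw\in E$. Distinct pairs $(v,x)$ and $(w,y)$ are
adjacent in the \emph{strong product} $G\boxtimes H$ if $v\sim w$ and
$x\sim y$, and in the \emph{disjunctive product} $G*H$ if $vw$ or $xy$ is an
edge. The \emph{join} $G\vee H$ is the disjoint union $G\sqcup H$ with all
edges between the two parts added. We denote the independence number by
$\alpha(G)$ and the clique covering number by $\sigma(G)=\chi(\ol G)$.

The zero-error capacity of a channel with confusability graph $G$ is
$\Theta(G)=\sup_k\alpha(G^{\boxtimes k})^{1/k}$. It was introduced by Shannon
\cite{Shannon}, who showed that it is superadditive under $\sqcup$ and
supermultiplicative under $\boxtimes$. Lov\'asz \cite{Lovasz} bounded it from
above by
\begin{align}
 \vartheta(G)&=\max\tr BJ\ \text{ s.t. } B\succeq0,\ \tr B=1,\
                 B_{vw}=0\ \ \forall vw\in E \label{eq:primal}\\
             &=\min t\ \text{ s.t. } Z\succeq J,\ Z_{vv}=t\ \ \forall v,\
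                 Z_{vw}=0\ \ \forall v\not\sim w, \label{eq:dual}
\end{align}
where $J$ is the all-ones matrix. For a \emph{weight} $p:V\to\RR_{\ge0}$, with
total $p(V)=\sum_vp(v)$, one puts
\begin{equation}\label{eq:umbrella}
 \vartheta(G,p)=\min\max_{v:\,p(v)>0}\frac{p(v)}{\langle h,\phi_v\rangle^2}.
\end{equation}
The minimum is over unit vectors $\phi_v$ with $\phi_v\perp\phi_w$ for
$v\not\sim w$ (an \emph{orthonormal representation}) and a unit vector $h$ (the
\emph{handle}). The weight $p\equiv1$ gives $\vartheta(G)$.

We use the following standard facts \cite{Lovasz,Knuth}. With or without
weights, $\alpha\le\vartheta$ and $\vartheta$ is multiplicative under
$\boxtimes$. It is additive under $\sqcup$, and
$\vartheta(G)\,\vartheta(\ol G)=|V|$ for vertex-transitive $G$. Moreover, by a
theorem of Gr\"otschel, Lov\'asz and Schrijver \cite{GLS},
\begin{equation}\label{eq:anti}
 \vartheta(G,r)=\max\sum_v r(v)p(v)\ \text{ s.t. } p\ge0,\
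 \vartheta(\ol G,p)\le1 .
\end{equation}
In particular, $\vartheta(G,r)$ is monotone, positively homogeneous and
Lipschitz in $r$.

Haemers \cite{Haemers} found graphs with $\Theta(G)<\vartheta(G)$. Ac\'in,
Duan, Roberson, Sainz and Winter \cite[Thm.~2]{ADRSW} discovered that an
ancillary graph can nevertheless ``activate'' the Lov\'asz number in the limit:
\begin{equation}\label{eq:ADRSW}
 \sup_H\frac{\alpha(G\boxtimes H)}{\vartheta(G)\,\vartheta(H)}
 =\sup_H\frac{\Theta(G\boxtimes H)}{\vartheta(G)\,\vartheta(H)}=1 .
\end{equation}
They obtain equality for $\ol G$ with a suitable real weight, and then
approximate this weight by integers. For vertex-transitive $G$ the graph
$H=\ol G$ attains both suprema \cite{Lovasz}, and they asked whether for every
$G$ some graph $H$ satisfies
\begin{equation}\label{eq:question}
 \alpha(G\boxtimes H)=\vartheta(G)\,\vartheta(H).
\end{equation}
Much has since been learned about the capacity of composite graphs, through
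Zuiddam's dual characterization of $\Theta$ \cite{Zuiddam}, Schrijver's
treatment of polynomials in graphs \cite{Schrijver}, and the work of Chen
\emph{et al.}\ \cite{Chen} on prescribed capacities, optimal block lengths and
auxiliary channels. To our knowledge, however, it has remained open whether
either supremum in \eqref{eq:ADRSW} is always attained.

\medskip
In Section~\ref{sec:main} we show that the second supremum is always attained,
by a graph that also makes the \emph{additive} error in \eqref{eq:question} as
small as we like. In Section~\ref{sec:oneshot} we determine when the first one
is attained. Section~\ref{sec:chromatic} solves the corresponding problem for
the chromatic number, and uses the solution to produce vertex-transitive
activators. Section~\ref{sec:weights} constructs the building blocks of the main
theorem, and Section~\ref{sec:discussion} lists what remains open. A lemma on
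matrices indexed by injections is proved in Appendix~\ref{app}.

\section{Finite activation attaining the Lov\'asz number}
\label{sec:main}

Our main result is the following.

\begin{theo}\label{thm:main}
For every graph $G$ and every $\eps>0$ there is a graph $H$ such that
\[
  \vartheta(G)\,\vartheta(H)-\eps<\alpha(G\boxtimes H)
  \le\Theta(G\boxtimes H)=\vartheta(G)\,\vartheta(H).
\]
In particular, for $\eps\le1$ we have
$\alpha(G\boxtimes H)=\lfloor\vartheta(G\boxtimes H)\rfloor$.
\end{theo}

Call a weight $p$ \emph{optimal} for $G$ if $\vartheta(\ol G,p)\le1$ and
$p(V)=\vartheta(G)$. Such weights exist by \eqref{eq:anti}, and they are the
ones used in \cite[Lemma~1]{ADRSW}. Instead of rounding $p$, we shall replace
each vertex $v$ of $\ol G$ by a graph whose capacity and Lov\'asz number are
both exactly proportional to $p(v)$.

Given a graph $F$ and possibly empty graphs $W_v$, $v\in V(F)$, let $F[W_v]$ be
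the disjoint union of the $W_v$, together with all edges between $W_v$ and $W_w$
whenever $vw\in E(F)$. The first part of the next lemma is standard
(cf.~\cite{Knuth}), and the second is the diagonal argument of
\cite{Lovasz,ADRSW}.

\begin{lem}\label{lem:subst}
If $q(v)=\vartheta(W_v)$ for all $v$, then
$\vartheta(F[W_v])\le\vartheta(F,q)$. In particular, the Lov\'asz number of a
join is the largest Lov\'asz number of its parts. Furthermore,
$G\boxtimes\ol G[W_v]$ contains $\bigsqcup_vW_v$ as an induced subgraph.
\end{lem}

\begin{proof}
Take a representation $(\phi_v)$ and a handle $h$ attaining $\vartheta(F,q)$.
Take optimal representations $(\psi_x)_{x\in W_v}$ of the graphs $W_v$, placed
in one space so that they have a common handle $h'$. The vectors
$\phi_v\otimes\psi_x$, $x\in W_v$, with handle $h\otimes h'$, prove the
inequality. For complete $F$ we have $\vartheta(F,q)=\max_vq(v)$, which gives
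the claim about joins.

For $v\ne w$, the pair $vw$ is a non-edge of $G$ or of $\ol G$. In either case
the product has no edge between $\{v\}\times W_v$ and $\{w\}\times W_w$.
\end{proof}

Call $W$ \emph{tight} if $\Theta(W)=\vartheta(W)$. Disjoint unions of tight
graphs are tight. The main work lies in the following lemma, which we prove in
Section~\ref{sec:weights}.

\begin{lem}\label{lem:tight}
For every real algebraic number $\lambda>0$ there are a positive integer $M$
and a tight graph $W$ with $\vartheta(W)=M\lambda$.
\end{lem}

To control the independence number as well, put
\[
 \Delta_G(H)=\vartheta(G)\,\vartheta(H)-\alpha(G\boxtimes H)\ge0,
 \qquad
 \delta_G(L)=\min_{1\le|V(H)|\le L}\Delta_G(H).
\]
Let $d(G)$ be the least dimension of the $\QQ$-span of $\{p(v):v\in V\}$, over
all optimal weights $p$. Thus $1\le d(G)\le|V|$.

\begin{lem}\label{lem:dirichlet}
Let $d=d(G)$. If $d=1$, then $\delta_G(L)=0$ for large $L$. If $d\ge2$, then
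$\delta_G(L)=O(L^{-1/(d-1)})$.
\end{lem}

\begin{proof}
For an integer weight $q\ne0$, consider the blow-up $H_q=\ol G[\ol K_{q(v)}]$.
It has $q(V)$ vertices, and Lemma~\ref{lem:subst} gives
\begin{equation}\label{eq:Gamma}
 0\le\Delta_G(H_q)\le\Gamma(q):=\vartheta(G)\,\vartheta(\ol G,q)-q(V).
\end{equation}
The function $\Gamma$ is defined and Lipschitz on all real weights. If $p$ is
optimal, then $\Gamma(sp)\le0$ for all $s>0$. Choose $p$ attaining $d(G)$. If
$d=1$, some $sp$ is integral and we are done.

Otherwise, let $b_1,\dots,b_d$ be a $\ZZ$-basis of the additive group generated
by the $p(v)$, with $b_1>0$. By Dirichlet's theorem \cite[Ch.~I]{Cassels}, for
each positive integer $X$ there is an integer $1\le k\le X^{d-1}$ such that
every $kb_i/b_1$ is within $1/X$ of an integer. Put $s=k/b_1$ and let $q(v)$ be
an integer nearest to $sp(v)$. Then $q(v)-sp(v)=O(1/X)$. As $s\ge1/b_1$, we have
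$q\ne0$ for large $X$. Finally, $\Gamma(q)=O(1/X)$ and $q(V)=O(X^{d-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The optimal weights form a nonempty set that is semialgebraic over $\QQ$. By the
Tarski--Seidenberg principle \cite[Ch.~5]{BCR}, one of them, say $p$, has
algebraic entries. Apply Lemma~\ref{lem:tight} to its positive entries, and let
$M$ be any common multiple of the resulting integers. Taking disjoint copies, we
get tight graphs $W_v$ with $\vartheta(W_v)=Mp(v)$, where $W_v$ is empty if
$p(v)=0$. Let $H'=\ol G[W_v]$. By Lemma~\ref{lem:subst}, $\vartheta(H')\le M$
and
\[
 M\vartheta(G)=\sum_v\Theta(W_v)\le\Theta(G\boxtimes H')
 \le\vartheta(G)\,\vartheta(H')\le M\vartheta(G).
\]
Therefore
\begin{equation}\label{eq:core}
 \vartheta(H')=M,\qquad \Theta(G\boxtimes H')=M\vartheta(G).
\end{equation}

It remains to arrange the bound on $\alpha$. Taking $k$ disjoint copies of a
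graph multiplies both $\vartheta$ and $\Delta_G$ by $k$. So by
Lemma~\ref{lem:dirichlet} there are graphs $H''$ with $\Delta_G(H'')<\eps/2$ and
$\vartheta(H'')$ arbitrarily large. The positive multiples of $\sqrt5$ are dense
modulo $1$. Hence, once $\vartheta(H'')$ is large enough, there are positive
integers $a,b$ with
\[
 \vartheta(H'')\le M(a+b\sqrt5)<\vartheta(H'')+\frac{\eps}{2\vartheta(G)} .
\]
Let $S$ consist of $a$ isolated vertices and $b$ disjoint pentagons. It is
tight, with $\vartheta(S)=a+b\sqrt5$. Put $H=(H'\boxtimes S)\vee H''$. Then
$\vartheta(H)=M(a+b\sqrt5)$, and
\begin{align*}
 \Theta(G\boxtimes H)&\ge\Theta(G\boxtimes H')\,\Theta(S)
     =\vartheta(G)\,\vartheta(H),\\
 \alpha(G\boxtimes H)&\ge\alpha(G\boxtimes H'')
     >\vartheta(G)\,\vartheta(H'')-\eps/2>\vartheta(G)\,\vartheta(H)-\eps .
\end{align*}
Together with the Lov\'asz bound, this proves the theorem.
\end{proof}

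\section{When a single use suffices}
\label{sec:oneshot}

The $\eps$ in Theorem~\ref{thm:main} cannot be dropped. Take $G=K_1\sqcup C_5$,
the familiar example of a graph whose capacity is not attained at any block
length. For every $H$,
\[
 \Delta_G(H)=\bigl(\vartheta(H)-\alpha(H)\bigr)
 +\bigl(\sqrt5\,\vartheta(H)-\alpha(C_5\boxtimes H)\bigr).
\]
Both brackets are non-negative, and they cannot both vanish because $\sqrt5$ is
irrational. So question \eqref{eq:question} has a negative answer. The next
theorem shows that irrational ratios in the optimal weights are the only
obstruction, and that the exponent in Lemma~\ref{lem:dirichlet} is best possible
for each $d$.

\begin{theo}\label{thm:oneshot}
\leavevmode
\begin{enumerate}
\item[(i)] Eq.~\eqref{eq:question} has a solution $H$ if and only if $d(G)=1$,
that is, if and only if some optimal weight is proportional to an integer
weight. In that case a blow-up of $\ol G$ is a solution.
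\item[(ii)] If $d(G)\ge2$, there are $c,C>0$ with $\delta_G(L)\ge cL^{-C}$ for
all $L$.
\item[(iii)] For every $d\ge2$ there are a graph $G$ with $d(G)=d$ and a
constant $c>0$ such that $\delta_G(L)\ge cL^{-1/(d-1)}$ for all $L$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $H$ have at most $L$ vertices, and let $S$ be a maximum independent set of
$G\boxtimes H$. Define the nonzero integer weight
$q(v)=|\{x:(v,x)\in S\}|\le L$. For every weight $r$ on $G$,
\[
 \sum_vr(v)q(v)\le\alpha\bigl((G,r)\boxtimes H\bigr)
 \le\vartheta(G,r)\,\vartheta(H).
\]
By \eqref{eq:anti} applied to $\ol G$, this gives
$\vartheta(\ol G,q)\le\vartheta(H)$. Since $q(V)=|S|$, we obtain
\begin{equation}\label{eq:reduce}
 \Delta_G(H)\ge\Gamma(q)\ge0 .
\end{equation}

(i) If $\Delta_G(H)=0$, then $\Gamma(q)=0$. This says that
$q/\vartheta(\ol G,q)$ is optimal, so $d(G)=1$. The converse was shown in the
proof of Lemma~\ref{lem:dirichlet}.

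(ii) By the argument for (i), $\Gamma(q)>0$. By quantifier elimination, the
relation $y=\Gamma(q)$ is described by sign conditions on finitely many integer
polynomials $F_i(q,y)$. For fixed $q$ it holds for a single $y$. Hence
$\Gamma(q)$ is a root of some $F_i(q,\cdot)$ that is not identically zero. This
polynomial has integer coefficients of size $O(L^C)$, for a constant $C$, so its
nonzero roots have modulus at least $cL^{-C}$. Now use \eqref{eq:reduce}.

(iii) By Lemma~\ref{lem:transitive} below, there is a vertex-transitive graph
$A$, on $a$ vertices say, for which $\theta=\vartheta(A)$ is a rational multiple
of $2^{1/d}$. Let $G=\bigsqcup_{j=0}^{d-1}A^{\boxtimes j}$, where
$A^{\boxtimes0}=K_1$. Give the vertices of $A^{\boxtimes j}$ the weight
$(\theta/a)^j$. Each part $\ol{A^{\boxtimes j}}$ of the join $\ol G$ then has
weighted Lov\'asz number $1$. Using a common handle, so does $\ol G$. The total
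weight is $\sum_j\theta^j=\vartheta(G)$. Thus this weight is optimal, and
$d(G)\le d$.

For the lower bound we use the classical norm argument for badly approximable
numbers \cite[Ch.~V]{Cassels}. Put $t=\vartheta(H)\le L$,
$\Delta=\Delta_G(H)$ and $a_j=\alpha(A^{\boxtimes j}\boxtimes H)$. Then
$\Delta=\sum_j(t\theta^j-a_j)$ is a sum of non-negative terms, so
$\sum_j|t-a_j\theta^{-j}|\le\Delta$. The number $\xi=\sum_ja_j\theta^{-j}$ lies
in $(0,dL]$. Its images under the other embeddings of $\QQ(\theta)$ are
\[
 \sum_j\omega^{-j}a_j\theta^{-j}=\sum_j\omega^{-j}(a_j\theta^{-j}-t),
 \qquad\omega^d=1,\ \omega\ne1,
\]
and have modulus at most $\Delta$. The norm of $\xi$ is a nonzero rational
number whose denominator is bounded in terms of $\theta$ alone. Hence
$dL\Delta^{d-1}$ is at least a positive constant, as required. Comparing with
Lemma~\ref{lem:dirichlet}, we also get $d(G)\ge d$.
\end{proof}

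\begin{remark}
If $d(G)\ge2$, the capacity in Theorem~\ref{thm:main} is never attained at a
finite block length $k$. Otherwise $G^{\boxtimes(k-1)}\boxtimes H^{\boxtimes k}$
would solve \eqref{eq:question}.
\end{remark}

\section{Exact duality for the chromatic number}
\label{sec:chromatic}

Schrijver's and Szegedy's variants $\vartheta^-\le\vartheta\le\vartheta^+$ arise
by changing the constraints in \eqref{eq:primal} and \eqref{eq:dual}; see
\cite[App.~A]{ADRSW}. For $\vartheta^-$, one requires $B$ to be entrywise
non-negative, and relaxes $Z_{vw}=0$ to $Z_{vw}\le0$. For $\vartheta^+$, one
relaxes $B_{vw}=0$ to $B_{vw}\le0$, and requires $Z$ to be entrywise
non-negative. By \cite[Thm.~11]{ADRSW},
\begin{equation}\label{eq:sandwich}
 \sigma(G*H)\ge\max\bigl\{\vartheta(G)\,\vartheta(H),\
 \vartheta^+(G)\,\vartheta^-(H),\ \vartheta^-(G)\,\vartheta^+(H)\bigr\}.
\end{equation}
It is left open there whether any of the three bounds is asymptotically tight
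for every $G$.

Let $D_N(G)$ be the graph whose vertices are the injections
$f:V\to[N]=\{1,\dots,N\}$. Distinct $f,g$ are adjacent if $f(v)=g(w)$ for some
$v,w$ with $vw\notin E$, the case $v=w$ included. Permuting $[N]$ shows that
$D_N(G)$ is vertex-transitive. Its complement is a piece of an exponential
graph, a construction familiar from work on Hedetniemi's conjecture \cite{ES}.
For edgeless $G$ this complement is a blown-up Kneser graph, and the value of
$\vartheta$ below is then due to Lov\'asz \cite{Lovasz}.

\begin{theo}\label{thm:chromatic}
For every graph $G$ and all sufficiently large $N$, the graph $H=D_N(G)$
satisfies
\[
 \sigma(G*H)=\chi(\ol G\boxtimes\ol H)=N=\vartheta(G)\,\vartheta(H)
 =\vartheta^+(G)\,\vartheta^-(H)=\vartheta^-(G)\,\vartheta^+(H).
\]
\end{theo}

The proof turns a dual solution $Z$ for $G$ into a primal solution $B$ for $H$.
We describe this step in the generality needed in Section~\ref{sec:weights}. Fix
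a set of $n$ indices, let $N\ge2n$, and let $\Omega$ be the set of injections of
the index set into $[N]$. A \emph{pattern} is an $n\times n$ zero-one matrix
$\pi$ with at most one $1$ in each row and column. We write $|\pi|$ for its
number of ones. A pair $f,g\in\Omega$ has the pattern $C(f,g)$, whose $(v,w)$
entry is $1$ exactly when $f(v)=g(w)$.

Let $T_\pi$ be the transition matrix on $\Omega$ that moves from $f$ to a
uniformly random $g$ with $C(f,g)=\pi$. The number of such $g$ depends only on
$|\pi|$. Hence $T_\pi^{\top}=T_{\pi^\top}$, so $T_\pi$ is doubly stochastic and
has operator norm $1$. Let $\cU\subset\RR^\Omega$ be the span of the functions
that depend on a single value $f(v)$, and let $\|\cdot\|_\perp$ denote the
operator norm on $\cU^\perp$.

\begin{lem}\label{lem:lift}
The spaces $\cU$ and $\cU^\perp$ are invariant under every $T_\pi$. For fixed
$n$ and $N\to\infty$ the following hold.
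\begin{enumerate}
\item[(a)] $\|T_\pi\|_\perp=O(N^{|\pi|-2})$ if $|\pi|\le1$.
\item[(b)] $\|T_\pi T_\rho-T_{\pi\rho}\|=O(1/N)$ for all patterns $\pi,\rho$.
\item[(c)] Let $t>0$, and let $y_\pi=y_{\pi^\top}$, $\pi\notin\{0,I\}$, be fixed
real numbers with
\[
 tI+\sum_\pi y_\pi\pi\succeq J,\qquad
 \limsup_{N\to\infty}\Bigl\|\sum_\pi y_\pi T_\pi\Bigr\|_\perp<t .
\]
Then for large $N$ the matrix
\[
 B=\frac1{t|\Omega|}\Bigl(tI+\sum_\pi y_\pi T_\pi
     +\Bigl(N-t-\sum_\pi y_\pi\Bigr)T_0\Bigr)
\]
satisfies $B\succeq0$, $\tr B=1$ and $\tr BJ=N/t$.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
Label the vertex $(v,f)$ of $G*H$ by $f(v)$. Suppose that distinct vertices
$(v,f)$ and $(w,g)$ have the same label. Then $f\ne g$ by injectivity, and
$vw\in E$ or $fg\in E(H)$. So the label classes are cliques, and
$\sigma(G*H)\le N$. By \eqref{eq:sandwich}, it suffices to show that each of the
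three products is at least $N$.

Let $Z$ be an optimal dual solution for $t=\vartheta(G)$, $\vartheta^+(G)$ or
$\vartheta^-(G)$. If $\pi$ has a single $1$, in a position $(v,w)$ with
$v\ne w$, put $y_\pi=Z_{vw}$. Put $y_\pi=0$ otherwise. Then
$tI+\sum y_\pi\pi=Z\succeq J$, and $\|\sum y_\pi T_\pi\|_\perp\to0$ by
Lemma~\ref{lem:lift}(a). So part (c) provides a matrix $B$ of value $N/t$.

If $fg$ is an edge of $H$, then $B_{fg}$ is either zero or a positive multiple
of an entry $Z_{vw}$ with $v\not\sim w$. Also, if $Z$ is entrywise non-negative,
then so is $B$ for large $N$. In the three cases, $B$ is therefore feasible for
$\vartheta(H)$, $\vartheta^-(H)$ and $\vartheta^+(H)$, respectively.
\end{proof}

\begin{remark}
Integrality of the Lov\'asz number does not make \eqref{eq:question} solvable.
For $G=K_1\sqcup C_5$ and large $N$, the graph $G\boxtimes D_N(G)$ has Lov\'asz
number $N$, and a solution for it would yield one for $G$.
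\end{remark}

Theorem~\ref{thm:chromatic} also lets us symmetrize an activator. This gives a
second form of the main theorem, in which the error for $\alpha$ is relative but
$H$ has more structure.

\begin{theo}\label{thm:symmetric}
For every finite set $\mathcal G$ of graphs and every $\eps>0$, there is a
vertex-transitive graph $H$ with $\alpha(H)=\Theta(H)=\vartheta(H)$ such that,
for all $G\in\mathcal G$,
\[
 (1-\eps)\,\vartheta(G)\,\alpha(H)\le\alpha(G\boxtimes H)
 \le\Theta(G\boxtimes H)=\vartheta(G)\,\alpha(H).
\]
\end{theo}

\begin{proof}
Choose an integer $M$, larger than all $|V(G)|/\eps$, for which every
$G\in\mathcal G$ has a graph $H'$ as in \eqref{eq:core}. Let $F$ be the join of
$\ol K_M$, of these graphs $H'$, and of the blow-ups
$\ol G[\ol K_{\lfloor Mp(v)\rfloor}]$, where $p$ is an optimal weight for $G$.
By Lemma~\ref{lem:subst},
\[
 \alpha(F)=\vartheta(F)=M,\qquad
 \Theta(G\boxtimes F)=M\vartheta(G),\qquad
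 \alpha(G\boxtimes F)\ge M\vartheta(G)-|V(G)| .
\]
So $F$ has all the required properties except transitivity.

Let $H=\ol{D_N(F)}$ with $N$ large, and put $c=|V(H)|/N$. By transitivity and
Theorem~\ref{thm:chromatic},
$\vartheta(H)=|V(H)|/\vartheta(D_N(F))=cM$. The sets
$\Omega_v=\{f:f(v)=1\}$, $v\in V(F)$, are disjoint and have size $c$. Each is
independent in $H$, and $H$ has no edge between $\Omega_v$ and $\Omega_w$ unless
$vw\in E(F)$. Replacing every $(x,v)$ in an independent set by
$\{x\}\times\Omega_v$, we get
\[
 \alpha(X\boxtimes H)\ge c\,\alpha(X\boxtimes F)\quad\text{for every graph }X .
\]
Applying this to one factor $H$ of $(G\boxtimes H)^{\boxtimes k}$ at a time
gives $\Theta(G\boxtimes H)\ge c\,\Theta(G\boxtimes F)$. All claims now follow
from the Lov\'asz bound.
\end{proof}

\begin{remark}
On its own, at every block length, this channel $H$ carries exactly as many
messages as a noiseless channel with $\alpha(H)$ symbols. Using $G$ next to it
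raises the zero-error rate by exactly $\log\vartheta(G)$. In formulas,
\[
 \vartheta(G)=\max\Bigl\{\frac{\Theta(G\boxtimes H)}{\Theta(H)}:\
 \alpha(H)=\vartheta(H)\Bigr\}.
\]
\end{remark}

\section{Replacing algebraic weights by graphs}
\label{sec:weights}

We prove Lemma~\ref{lem:tight} in two steps. First we realize a given algebraic
number, up to a rational factor, as the Lov\'asz number of a vertex-transitive
graph $A$, with no control over $\Theta(A)$. Then we combine $A$ and $\ol A$
into a tight graph.

For a number field $\KK$, recall that
$\KK\otimes_\QQ\RR\cong\RR^{r_1}\times\CC^{r_2}$ as an algebra. There is one
coordinate for each real embedding and one for each conjugate pair of non-real
embeddings.

\begin{lem}\label{lem:transitive}
For every real algebraic $\lambda>0$ there is a vertex-transitive graph $A$ with
$\vartheta(A)/\lambda\in\QQ$.
\end{lem}

\begin{proof}
\emph{A vector.} Choose rationals $a<\lambda<b$ such that $[a,b]$ contains no
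other conjugate of $\lambda$, and let
$\KK=\QQ\bigl(\lambda,\sqrt{(\lambda-a)(b-\lambda)}\bigr)\subset\RR$. Every real
embedding of $\KK$ sends $\lambda$ into $[a,b]$, and so fixes it. Let
$\beta_1,\dots,\beta_k$ be a $\QQ$-basis of $\KK$. For a large integer $r$ there
is a real $\gamma$ with $r\lambda=5+2\gamma^2+2\sum_i\beta_i^2$. Put
$t=1/(r\lambda)$, $n=2k+4$, and
\[
 \ell=(2,-1,\gamma,-\gamma,\beta_1,-\beta_1,\dots,\beta_k,-\beta_k),\qquad
 z=(1,2,1,1,\dots,1).
\]
These vectors in $\RR^n$ satisfy $\sum_v\ell_v=1$, $\sum_v\ell_v^2=1/t$ and
$\langle z,\ell\rangle=0$.

\emph{A dual certificate.} We claim that there are real numbers $y_j$ and
finitely many symmetric matrices $Q_j$ with positive integer entries such that
\begin{equation}\label{eq:certificate}
 \ell^\top Q_j\ell=0\ \ \forall j,\qquad tI+\sum_jy_jQ_j\succeq J .
\end{equation}
Consider the $\QQ$-linear map $\Phi(Q)=\ell^\top Q\ell$ from rational symmetric
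matrices to $\KK(\gamma)$. Extend it by scalars to the map
$\Phi_\RR(Q)=\sum_{v,w}\ell_v\ell_w\otimes Q_{vw}$ from real symmetric matrices
to $\KK(\gamma)\otimes_\QQ\RR$. The kernel of $\Phi_\RR$ is the real span of
$\ker\Phi$. The element
\[
 \Phi_\RR(tI-J)=r\lambda\otimes t-1\otimes1
\]
lies in the subalgebra $\KK\otimes_\QQ\RR$, and all its real coordinates there
vanish. Since every complex number is a square, it is a square in
$\KK\otimes_\QQ\RR$. The entries of $\ell$ include a basis of $\KK$, so for some
$s\in\RR^n$ it equals $(\sum_v\ell_v\otimes s_v)^2=\Phi_\RR(ss^\top)$. Hence
$J+ss^\top-tI$ lies in the real span of $\ker\Phi$. Finally, $\ker\Phi$ contains
the entrywise positive matrix $zz^\top$, and is therefore spanned by matrices
with positive integer entries. This proves \eqref{eq:certificate}.

\emph{The graph.} Let $q$ be the largest sum of entries of any $Q_j$, and let
$m>q$. We take $[n]\times[m]$ as the index set for $\Omega$. For $f\in\Omega$
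put
\[
 u_f=\sum_{(v,i)}\ell_v\,e_{f(v,i)}\in\RR^N,
\]
where $e_1,\dots,e_N$ is the standard basis. Let $A$ be the graph on $\Omega$ in
which distinct $f,g$ are adjacent if $\langle u_f,u_g\rangle\ne0$. It is
vertex-transitive. Each $u_f$ has coordinate sum $m$ and squared norm $m/t$. The
normalized vectors $u_f$ and the handle $(1,\dots,1)/\sqrt N$ therefore give
\begin{equation}\label{eq:upper}
 \vartheta(A)\le\frac{N}{mt}=\frac{Nr}{m}\,\lambda .
\end{equation}
We show that equality holds if first $m$ and then $N$ is chosen large.

\emph{The lower bound.} Let $\Pi_j$ be the set of patterns having exactly
$(Q_j)_{vw}$ ones in each $m\times m$ block $(v,w)$. It is nonempty, is closed
under transposition, and contains neither $0$ nor $I$. It is also invariant
under permuting the rows within blocks and, separately, the columns within
blocks. So the average of its elements is $Q_j\otimes J_m/m^2$. Let $S_j$ be the
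average of $T_\pi$ over $\Pi_j$, which is a symmetric matrix.

Let $\pi,\pi',\pi''$ be independent uniform elements of $\Pi_j$. If
$|\pi\pi'\pi''|\ge2$, then $\pi'$ has two ones, at $(x_1,x_1')$ and $(x_2,x_2')$
say, such that the columns $x_1,x_2$ of $\pi$ and the rows $x_1',x_2'$ of $\pi''$
are all nonzero. Two given columns, or two given rows, are both nonzero with
probability at most $(q/m)^2$. Hence $\Pr\{|\pi\pi'\pi''|\ge2\}\le q^6/m^4$. By
Lemma~\ref{lem:lift}(b) and (a), for fixed $m$,
\begin{equation}\label{eq:cube}
 \|S_j\|_\perp^3=\|S_j^3\|_\perp
 \le\mathbb E\,\|T_{\pi\pi'\pi''}\|_\perp+O(1/N)\le q^6m^{-4}+O(1/N).
\end{equation}

Now put $y_\pi=\sum_{j:\,\pi\in\Pi_j}m^2y_j/|\Pi_j|$. By \eqref{eq:certificate},
\[
 mtI+\sum_\pi y_\pi\pi-J
 =mtI+\Bigl(\sum_jy_jQ_j-J_n\Bigr)\otimes J_m
 \succeq mtI-tI_n\otimes J_m\succeq0 .
\]
By \eqref{eq:cube}, if $m$ is large enough,
\[
 \limsup_{N\to\infty}\Bigl\|\sum_\pi y_\pi T_\pi\Bigr\|_\perp
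 \le q^2m^{2/3}\sum_j|y_j|<mt .
\]
Lemma~\ref{lem:lift}(c), with $mt$ in place of $t$, yields a matrix $B$ of value
$N/(mt)$. If $f\ne g$ and $B_{fg}\ne0$, then $C(f,g)$ is $0$ or belongs to some
$\Pi_j$. Accordingly, $\langle u_f,u_g\rangle$ is $0$ or $\ell^\top Q_j\ell=0$.
Thus $B$ is feasible in \eqref{eq:primal} for $A$, and \eqref{eq:upper} is an
equality.
\end{proof}

The second step needs two ways of writing $\lambda$ in terms of $\vartheta(A)$,
one increasing and one decreasing.

\begin{lem}\label{lem:laurent}
For every real algebraic $\lambda>0$ there are a vertex-transitive graph $A$ and
Laurent polynomials $P_+,P_-$ with non-negative rational coefficients such that,
for $\theta=\vartheta(A)$,
\[
 P_+(\theta)=P_-(\theta)=\lambda,\qquad P_-'(\theta)<0<P_+'(\theta).
\]
\end{lem}

\begin{proof}
Let $\KK=\QQ(\lambda)$ have degree $D$. Write $\hat x$ for the image of
$x\in\KK$ in $\RR^{r_1}\times\CC^{r_2}$, the first coordinate being $x$ itself.
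These images are dense. So there is a positive $\theta\in\KK$ whose images
$\theta_2,\dots,\theta_D$ under the other embeddings into $\CC$ have negative
real part and modulus less than $\theta$. These properties survive
multiplication by a positive rational. By Lemma~\ref{lem:transitive}, we may thus
assume that $\theta=\vartheta(A)$ with $A$ vertex-transitive.

No other embedding fixes $\theta$, so $1,\theta,\dots,\theta^{D-1}$ is a basis
of $\KK$. Let $\cC$ be the open cone of combinations of
$\hat1,\hat\theta,\dots,\hat\theta^{D-1}$ with strictly positive real
coefficients. If $x\in\KK$ and $\hat x\in\cC$, these coefficients are rational.

The polynomial $\prod_{i\ge2}(X-\theta_i)$ has strictly positive coefficients,
since its real linear and quadratic factors do. Its value at $\hat\theta$ is a
positive multiple of $e=(1,0,\dots,0)$, so $e\in\cC$. If a vector $\xi$ has
positive first coordinate, the direction of $\hat\theta^k\xi$ tends to that of
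$e$ as $k\to\infty$. We can therefore fix $k\ge D$ such that
\[
 \hat\theta^k\hat\lambda\in\cC\qquad\text{and}\qquad
 \hat\theta^k\bigl(\hat\lambda-\tfrac\lambda2e\bigr)\in\cC .
\]
The first relation gives $\lambda=P_-(\theta)$, where $P_-$ has positive
rational coefficients and only the negative exponents $-k,\dots,D-1-k$. Hence
$P_-'(\theta)<0$.

Next choose positive rationals $c_j$ with $c_j\theta^j\to\lambda/2$ as
$j\to\infty$. Then $c_j\hat\theta^j\to\frac\lambda2e$. By the second relation,
$\hat\theta^k(\hat\lambda-c_j\hat\theta^j)\in\cC$ for large $j$. This gives
$\lambda=P_+(\theta)$, where $P_+(X)$ is $c_jX^j$ plus terms with positive
rational coefficients and exponents at least $-k$. Thus
$\theta P_+'(\theta)\ge jc_j\theta^j-k\lambda$, which is positive for large $j$.
\end{proof}

To finish, we code with $A$ and $\ol A$ in nearly equal numbers. The idea of
using the diagonal of $A\boxtimes\ol A$ inside the powers of a disjoint union is
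taken from Alon \cite{Alon}. For its use with joins, stated for the
complementary graphs, see Zeiss \cite{Zeiss}. Graphs with certain prescribed
algebraic capacities also appear in \cite{Chen}; for our purpose the capacity
must in addition equal the Lov\'asz number.

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Take $A$, $\theta$ and $P_\pm$ from Lemma~\ref{lem:laurent}, and let $a=|V(A)|$.
Put $A_i=A^{\boxtimes i}$ for $i\ge0$ and $A_i=\ol A^{\boxtimes|i|}$ for $i<0$.
Since $\vartheta(\ol A)=a/\theta$, each $\vartheta(A_i)$ is a positive integer
multiple of $\theta^i$. So for a suitable positive integer $M$, every term
$Mc_i\theta^i$ of $MP_\pm(\theta)$ has the form $n_i^\pm\vartheta(A_i)$ with an
integer $n_i^\pm\ge0$.

Let $W_\pm$ be the disjoint union of $n_i^\pm$ copies of $A_i$, over all $i$. We
call these copies \emph{pieces}, of \emph{index} $i$. Let $W=W_+\vee W_-$. Then
\[
 \vartheta(W)=\vartheta(W_+)=\vartheta(W_-)=M\lambda .
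\]
If a piece of $W_\pm$ is drawn with probability proportional to its Lov\'asz
number, its index has mean $\mu_\pm=\theta P_\pm'(\theta)/\lambda$. As
$\mu_-<0<\mu_+$, every $k$ can be split into non-negative integers $k_++k_-$
with $k_+\mu_++k_-\mu_-=O(1)$.

The graph $W^{\boxtimes k}$ contains
$W_+^{\boxtimes k_+}\boxtimes W_-^{\boxtimes k_-}$ as an induced subgraph. The
latter is a disjoint union of products $Y$ of $k$ pieces, whose Lov\'asz numbers
add up to $(M\lambda)^k$. Each $Y$ is isomorphic to
$A^{\boxtimes i}\boxtimes\ol A^{\boxtimes j}$, where $i-j$ is the sum of the
indices of its pieces. The diagonal of $A\boxtimes\ol A$ is independent, so
$\alpha(Y)\ge a^{\min(i,j)}$. On the other hand
$\vartheta(Y)\le a^{\max(i,j)}$. Thus
\[
 \alpha(Y)\ge a^{-|i-j|}\,\vartheta(Y).
\]
Draw $Y$ with probability proportional to $\vartheta(Y)$. Then $i-j$ is a sum of
$k$ independent bounded random variables, and has mean $O(1)$. By Chebyshev's
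inequality, $|i-j|\le C\sqrt k$ with probability at least $1/2$, where $C$ does
not depend on $k$. Consequently
\[
 \alpha(W^{\boxtimes k})\ge\sum_Y\alpha(Y)
 \ge\tfrac12\,a^{-C\sqrt k}\,(M\lambda)^k .
\]
Taking $k$-th roots and letting $k\to\infty$ gives
$\Theta(W)\ge M\lambda=\vartheta(W)$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

For a given graph $G$, consider the chain
\[
 \alpha(G\boxtimes H)\le\Theta(G\boxtimes H)
 \le\vartheta(G)\,\vartheta(H)\le\sigma(G*H).
\]
We now know which of its members a finite graph $H$ can make equal to
$\vartheta(G)\,\vartheta(H)$. For the Shannon capacity, and for the clique
covering number, this is always possible. For the independence number it is
possible exactly when $d(G)=1$, although the difference can always be made
arbitrarily small.

The remaining questions concern size. The activator in Theorem~\ref{thm:main}
depends on the degrees and heights of the entries of an optimal weight, and we
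have not tried to keep it small. How large must a graph $H$ with
$\Theta(G\boxtimes H)=\vartheta(G\boxtimes H)$ be, in terms of $|V(G)|$? Also,
for an individual graph with $d(G)\ge2$, Lemma~\ref{lem:dirichlet} and
Theorem~\ref{thm:oneshot} place $\delta_G(L)$ between two negative powers of
$L$, but in general they do not determine its order.

\appendix
\section{Positive semidefinite matrices indexed by injections}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
The symmetric group of $[N]$ acts on $\Omega$. It is transitive on the pairs
with a given pattern, and it commutes with every $T_\pi$.

The space $\cU$ is spanned by the indicators of the sets $\{f:f(v)=i\}$. Such an
indicator is invariant under the stabilizer of $i$, and hence so is its image
under $T_\pi$. The orbits of this stabilizer are the sets $\{f:f(w)=i\}$ and the
complement of their union. All their indicators lie in $\cU$. So $\cU$ is
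invariant under every $T_\pi$. Since $T_\pi^\top=T_{\pi^\top}$, so is
$\cU^\perp$.

\medskip
(a) Let $X_\pi$ be the zero-one matrix of the relation $C(f,g)=\pi$, and let
$Y_\rho$ be that of the entrywise inequality $C(f,g)\ge\rho$. By
inclusion--exclusion over patterns,
\[
 X_\pi=\sum_{\rho\ge\pi}(-1)^{|\rho|-|\pi|}\,Y_\rho .
\]
If $|\rho|\le1$, the rows of $Y_\rho$ lie in $\cU$, so $Y_\rho$ vanishes on
$\cU^\perp$. If $|\rho|\ge2$, the row and column sums of $Y_\rho$, and hence its
norm, are at most $N^{n-2}$. Thus $\|X_\pi\|_\perp=O(N^{n-2})$. Now $T_\pi$ is
$X_\pi$ divided by its row sum, which is $(1+o(1))N^{n-|\pi|}$.

\medskip
(b) Consider two steps $f\to g\to h$, according to $T_\pi$ and $T_\rho$. The
values of $h$ that are not prescribed by $\rho$ are chosen uniformly outside the
image of $g$. With probability $1-O(1/N)$ they also avoid the image of $f$, and
then $C(f,h)=\pi\rho$. By symmetry,
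$T_\pi T_\rho=\sum_\kappa\Pr\{C(f,h)=\kappa\}\,T_\kappa$, and the claim follows.

\medskip
(c) Write $R=t|\Omega|B=\sum_\pi r_\pi T_\pi$. Here the sum is over all
patterns, and $T_I=I$. Then $\sum_\pi r_\pi=N$ and
$Z:=\sum_\pi r_\pi\pi\succeq J$. The matrix $R$ is symmetric, with diagonal
entries $t$ and row sums $N$. This gives $\tr B=1$ and $\tr BJ=N/t$.

We check positivity on three mutually orthogonal invariant subspaces. On the
constants, $R$ has eigenvalue $N$. On $\cU^\perp$, the term containing $T_0$ has
norm $O(1/N)$ by (a), so $R$ is positive there for large $N$ by hypothesis. The
remaining subspace consists of the functions $\xi(f)=\sum_v\varphi_v(f(v))$,
where each $\varphi_v\in\RR^N$ has coordinate sum $0$.

Let $(f,g)$ be uniform among the pairs with pattern $\pi$. Then $(f(v),g(w))$ is
uniform on the diagonal of $[N]^2$ if $\pi_{vw}=1$, and uniform off the diagonal
otherwise. In both cases,
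\[
 \mathbb E\,\varphi_v(f(v))\,\varphi_w(g(w))
 =\frac{N\pi_{vw}-1}{N(N-1)}\,\langle\varphi_v,\varphi_w\rangle .
\]
Summing over $v$ and $w$, and over $\pi$ with coefficients $r_\pi$, we obtain
\[
 \frac{\xi^\top R\,\xi}{|\Omega|}
 =\frac1{N-1}\sum_{v,w}(Z-J)_{vw}\,\langle\varphi_v,\varphi_w\rangle\ge0,
\]
because $Z-J$ and the Gram matrix of the $\varphi_v$ are both positive
semidefinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Shannon} C.~E. Shannon, The zero error capacity of a noisy channel,
IRE Trans. Inform. Theory 2 (1956) 8--19.

\bibitem{Lovasz} L.~Lov\'asz, On the Shannon capacity of a graph,
IEEE Trans. Inform. Theory 25 (1979) 1--7.

\bibitem{Knuth} D.~E. Knuth, The sandwich theorem,
Electron. J. Combin. 1 (1994) A1.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver, Relaxations of vertex
packing, J. Combin. Theory Ser. B 40 (1986) 330--343.

\bibitem{Haemers} W.~Haemers, On some problems of Lov\'asz concerning the
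Shannon capacity of a graph, IEEE Trans. Inform. Theory 25 (1979) 231--232.

\bibitem{ADRSW} A.~Ac\'in, R.~Duan, D.~E. Roberson, A.~B. Sainz, A.~Winter,
A new property of the Lov\'asz number and duality relations between graph
parameters, Discrete Appl. Math. 216 (2017) 489--501; arXiv:1505.01265.

\bibitem{Zuiddam} J.~Zuiddam, The asymptotic spectrum of graphs and the Shannon
capacity, Combinatorica 39 (2019) 1173--1184.

\bibitem{Schrijver} A.~Schrijver, On the Shannon capacity of sums and products
of graphs, Indag. Math. 34 (2023) 37--41.

\bibitem{Chen} S.~Chen, S.~Chen, Z.~Liang, S.~Mao, J.~Zuoning, Shannon capacity
of finite graphs: from finite codes to product laws, arXiv:2612.24294 (2026).

\bibitem{Cassels} J.~W.~S. Cassels, An Introduction to Diophantine
Approximation, Cambridge University Press, 1957.

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F. Roy, Real Algebraic Geometry,
Springer, 1998.

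\bibitem{ES} M.~El-Zahar, N.~Sauer, The chromatic number of the product of two
4-chromatic graphs is 4, Combinatorica 5 (1985) 121--126.

\bibitem{Alon} N.~Alon, The Shannon capacity of a union,
Combinatorica 18 (1998) 301--310.

\bibitem{Zeiss} J.~A. Zeiss, Hedetniemi's conjecture for Shannon OR-capacity:
counterexamples and asymptotic separation, arXiv:2610.41977 (2026).

\end{thebibliography}

\end{document}
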